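# Sharp uniform-in-time propagation of chaos for Maxwell molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kac's $N$-particle system for the three-dimensional homogeneous Boltzmann equation with Maxwell molecules, without angular cutoff. Cortez and Fontbona proved that its empirical measure converges uniformly in time at rate almost $N^{-1/3}$ in squared Wasserstein distance, when all moments are finite. We prove the rate $N^{-1/2}$ assuming only a moment of order greater than $4$, which is optimal under that assumption. For regular data we prove that the whole $N$-particle law is within $N^{-1+\varepsilon}$ of the product law, uniformly in time. The empirical error is then asymptotic to that of an independent sample, and at positive times its exact order is $N^{-2/3}$.

## 1. Setting and results

### 1.1. The model

Let $\beta$ be a measure on $(0,\pi/2]$. For an angle $\theta$ we always write $s=\sin(\theta/2)$ and $c=\cos(\theta/2)$, so that $s^2\le 1/2\le c^2$. We assume throughout that
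$$0<\Lambda(\beta):=\int s^2\,\beta(d\theta)<\infty .$$
A collision with angle $\theta$ replaces $v,v_*\in\mathbb R^3$ by
$$v'=c^2v+s^2v_*+sc\,\Gamma,\qquad v_*'=v+v_*-v',$$
where $\Gamma$ is uniform on the circle $\{\Gamma\perp v-v_*,\ |\Gamma|=|v-v_*|\}$. The Boltzmann equation is
$$\frac d{dt}\int\varphi\,df_t=\int\mathcal L_t\varphi\,df_t,\qquad \mathcal L_t\varphi(v)=\iint\mathbb E[\varphi(v')-\varphi(v)]\,\beta(d\theta)f_t(dv_*).$$
In Kac's system $\mathbf V_t=(V_t^1,\dots,V_t^N)$, $N\ge2$, each unordered pair collides at rate $\beta(d\theta)/(N-1)$. Its law is $G_t^N$ and its empirical measure is $\mu_t^N$. For infinite $\beta$, both dynamics are the usual limits of cutoff dynamics (§2.3).

Write $M_q(f)=\int|v|^q\,df$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. We normalize $f_0$ to have mean $0$ and $M_2(f_0)=1$. Let $W$ be the quadratic Wasserstein distance. On $(\mathbb R^3)^N$ it is taken for the norm $|\mathbf x|_N^2=N^{-1}\sum_i|x^i|^2$, as in [CF]. Put $\mu_{\mathbf x}=N^{-1}\sum_i\delta_{x^i}$. The error of an independent sample is
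$$\mathcal E_N(f)=\int W^2(\mu_{\mathbf x},f)\,f^{\otimes N}(d\mathbf x).$$

### 1.2. Earlier results

Mischler and Mouhot [MM] obtained the first uniform-in-time rates. To my knowledge, the best Wasserstein bound for this model is that of Cortez and Fontbona [CF]. They take $\beta(\theta)\asymp\theta^{-1-\nu}$ with $0<\nu<1$, and $f_0$ with a moment of order greater than $4$. If also $\sup_N\mathbb E|V_0^1|^p<\infty$ for some $p\ge4$, they prove
$$\sup_{t\ge0}\mathbb E W^2(\mu_t^N,f_t)\le C\,W^2(G_0^N,f_0^{\otimes N})+C_\varepsilon N^{-\frac{p-2}{3p}+\varepsilon}.$$
On bounded time intervals their rate is $N^{-1/3}$. Fournier and Mischler [FM] obtained $N^{-1/2}$, not uniformly in time, for Nanbu's system, in which only one particle jumps at a time. Cortez and Fontbona ask whether this gap is intrinsic to binary collisions.

The exponent $1/3$ recurs for the Landau equation [FG2] and for hard and soft potentials [LXZ1, LXZ2]. For the Landau diffusion with smooth data of Gaussian type, there are recent bounds on the normalized relative entropy. The rate is $N^{-1/2+\varepsilon}$ uniformly in time for Maxwell molecules [FLW], and $N^{-1}e^{Ct\sqrt{\log N}}$ for Coulomb interactions [FW]. These entropy results do not cover the Boltzmann jump process.

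### 1.3. New results

**Theorem 1.** *Suppose $M_p(f_0)<\infty$ for some $p>4$. For every $\beta$ and every $G_0^N$ with finite second moment,*
$$\sup_{t\ge0}\mathbb E W^2(\mu_t^N,f_t)\le 2W^2(G_0^N,f_0^{\otimes N})+CN^{-1/2},$$
*where $C$ depends only on $p$ and $M_p(f_0)$.*

So the gap is not intrinsic. The theorem covers all $\nu\in(0,2)$ and needs no higher moments of $G_0^N$.

For the next two theorems we assume that $\beta$ has a density and that
$$1+H(\theta)\le C_\beta\,\beta(\theta),\qquad \int_0^{\pi/2}H=\int_0^{\pi/2}\theta\beta(\theta)\,d\theta\le C_\beta,\qquad\text{where } H(\theta)=\int_\theta^{\pi/2}\beta. \tag{H}$$
All kernels considered in [CF] satisfy (H).

Call a density $f\in W^{1,1}$ **regular** if $M_q(f)$ and $I_q(f):=\int|\nabla\log f|^qf$ are finite for all $q\ge2$. Examples are finite Gaussian mixtures, Gaussian convolutions of laws with all moments, and finite mixtures of the standard compactly supported smooth bump. No lower bound on $f$ is required.

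**Theorem 2.** *Assume (H) and let $f_0$ be regular. For every $\varepsilon>0$,*
$$\sup_{t\ge0}W^2(G_t^N,f_t^{\otimes N})\le 2W^2(G_0^N,f_0^{\otimes N})+C_\varepsilon N^{-1+\varepsilon}.$$

**Theorem 3.** *Assume (H), let $f_0$ be regular, and let $G_0^N=f_0^{\otimes N}$. Then*
$$\sup_{t\ge0}\left|\frac{\mathbb E W^2(\mu_t^N,f_t)}{\mathcal E_N(f_t)}-1\right|\le C_\varepsilon N^{-1/6+\varepsilon}.$$
*Moreover, for every $t_0>0$ there are $\kappa,C>0$ such that*
$$\kappa N^{-2/3}\le\mathbb E W^2(\mu_t^N,f_t)\le CN^{-2/3}\qquad\text{for all }t\ge t_0,\ N\ge2 .$$
*One may take $t_0=0$ if $f_0$ satisfies a Poincaré inequality.*

**Sharpness.** Take $G_0^N=f_0^{\otimes N}$. Suppose $f_0$ gives mass $1/2$ to each of two sets at positive distance. Binomial fluctuations then give $\mathbb EW^2(\mu_0^N,f_0)\ge\kappa N^{-1/2}$. Thus Theorem 1 is optimal, and $t_0=0$ cannot be allowed for all data in Theorem 3.

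The map $\mathbf x\mapsto|\mathbf x|_N$ is $1$-Lipschitz and is conserved by Kac's system. The central limit theorem for $\sqrt N(|\mathbf x|_N-1)$ therefore gives
$$\liminf_{N\to\infty}N\,W^2(G_t^N,f_t^{\otimes N})\ge\tfrac14\Big(\sqrt{M_4(f_0)-1}-\sqrt{M_4(f_t)-1}\Big)^2 .$$
This is positive for large $t$ unless $M_4(f_0)$ has the Gaussian value $5/3$. So Theorem 2 is optimal up to the factor $N^\varepsilon$.

**Method.** We use Tanaka's coupling [Ta] and a variant of the dependent nonlinear processes of [CF], whose construction builds on [FGM, FM]. There are three new ingredients.

1. A martingale variance bound replaces the decoupling step responsible for the exponent $1/3$.
2. A weighted transport cost contracts at a linear rate, so uniformity in time costs nothing.
3. For regular data, $f_t^{\otimes N}$ solves Kac's equation up to a drift of size $N^{-1/2+\varepsilon}$.

Below, $C$ and $\kappa$ denote positive constants independent of $N$ and $t$.

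## 2. Collision estimates

### 2.1. An algebraic lemma

We will apply the following Povzner-type inequality to velocities, to differences of coupled velocities, and to logarithmic gradients.

**Lemma 4.** *Let $d,d_*\in\mathbb R^3$. Let $\Delta$ be a symmetric random vector with $\Delta\perp d-d_*$ and $|\Delta|\le|d-d_*|$. Put $d'=c^2d+s^2d_*+sc\Delta$, $d_*'=d+d_*-d'$ and $\xi=d\cdot\Delta$. Then $|\xi|\le|d||d_*|$, and*
$$|d'|^2=c^2|d|^2+s^2|d_*|^2+2sc\,\xi-s^2c^2\big(|d-d_*|^2-|\Delta|^2\big),\tag{1}$$
$$|d'|^2+|d_*'|^2\le|d|^2+|d_*|^2.\tag{2}$$
*For $q>2$,*
$$\mathbb E|d'|^q-|d|^q\le s^2\Big[-|d|^q+2^{1-q/2}|d_*|^q+C_q\big(|d|^{q-2}|d_*|^2+|d|^2|d_*|^{q-2}\big)\Big].\tag{3}$$

*Proof.* The assumptions on $\Delta$ give $|\xi|\le|d\times(d-d_*)|\le|d||d_*|$. Expanding the square and using $d_*\cdot\Delta=\xi$ gives (1). Adding the same identity for $d_*'$ gives (2).

For (3), put $m=q/2$, $a=c^2|d|^2$ and $b=s^2|d_*|^2$. Then $(2sc\xi)^2\le4ab\le(a+b)^2$ and $\mathbb E\xi=0$. We have $(1+y)^m\le1+my+Cy^2$ on $[-1,1]$, and $1\le y^m+(1-y)^m+Cy(1-y)$ on $[0,1]$. Hence
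$$\mathbb E|d'|^q\le\mathbb E(a+b+2sc\xi)^m\le a^m+b^m+Cab(a+b)^{m-2}.$$
Here $a^m\le(1-s^2)|d|^q$ and $b^m\le2^{1-m}s^2|d_*|^q$. In the last term use $a+b\ge|d|^2/2$ if $m\le2$, and $a+b\le\max(|d|,|d_*|)^2$ if $m\ge2$. ∎

### 2.2. Coupled collisions

Given pairs $(v,v_*)$ and $(u,u_*)$, put $x=v-v_*$ and $y=u-u_*$. Choose measurably a unit vector $n\perp x,y$, with $n(-x,-y)=n(x,y)$. With one uniform angle $\phi$, set
$$\Gamma_x=\cos\phi\;n\times x+\sin\phi\,|x|n,\qquad \Gamma_y=\cos\phi\;n\times y+\sin\phi\,|y|n .$$
A *coupled collision* uses these two circle variables and the same $\theta$.

Lemma 4 applies to $d=v-u$, $d_*=v_*-u_*$ and $\Delta=\Gamma_x-\Gamma_y$, and then $d'=v'-u'$. Moreover
$$\mathbb E|\Delta|^2=\tfrac12|x-y|^2+\tfrac12(|x|-|y|)^2=|x-y|^2-R(x,y),\qquad R(x,y):=|x||y|-x\cdot y .$$
Therefore
$$\mathbb E|d'|^2-|d|^2=s^2\big(|d_*|^2-|d|^2-c^2R(x,y)\big).\tag{4}$$

Fix $\delta\in(0,1]$ and define
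$$w(v,u)=1+|v|^2+|u|^2,\qquad\Psi(v,u)=|v-u|^2\,w(v,u)^\delta .$$
Costs of this kind were used for hard potentials by Fournier and Heydecker [FH]. For every $\eta>0$,
$$\Psi(v,z)\le(1+\eta)\Psi(v,u)+C_\eta\Psi(u,z).\tag{5}$$
Indeed, if $|u-z|\le\alpha|v-u|$, then $\Psi(v,z)\le(1+\alpha)^2(1+\sqrt2\alpha)^{2\delta}\Psi(v,u)$. Otherwise the same bound holds with $1/\alpha$ and $\Psi(u,z)$ on the right. Take $\alpha$ small.

**Lemma 5.** *In a coupled collision, with $w=w(v,u)$ and $w_*=w(v_*,u_*)$,*
$$\mathbb E\Psi(v',u')-\Psi(v,u)\le s^2\big[-\Psi(v,u)+2^{-\delta}\Psi(v_*,u_*)+3|d|^2w_*+3|d_*|^2w\big].$$

*Proof.* Apply (1) to each of the two pairs. This gives $w(v',u')=B+2sc\,\zeta$, where $B=c^2w+s^2w_*\ge1$, $\mathbb E\zeta=0$ and $|\zeta|\le|v||v_*|+|u||u_*|\le\sqrt{ww_*}$. By concavity and (1),
$$w(v',u')^\delta\le B^\delta+2\delta sc\,B^{\delta-1}\zeta,\qquad |d'|^2\le c^2|d|^2+s^2|d_*|^2+2sc\,\xi .$$
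Multiply and take expectations:
$$\mathbb E\Psi(v',u')\le c^2|d|^2B^\delta+s^2|d_*|^2B^\delta+4s^2|d||d_*|\sqrt{ww_*}.$$
Use $B^\delta\le w^\delta+s^2w_*$ in the first term and $B^\delta\le w+2^{-\delta}w_*^\delta$ in the second. The third term is at most $2s^2(|d|^2w_*+|d_*|^2w)$. ∎

### 2.3. Reductions

Let $\beta$ be finite and run two Kac systems with coupled collisions. By (2), their distance never increases. So $W(G_t^N,\widetilde G_t^N)\le W(G_0^N,\widetilde G_0^N)$. Also, $\mathbf x\mapsto W(\mu_{\mathbf x},f_t)$ is $1$-Lipschitz. It therefore suffices to prove Theorems 1 and 2 for $G_0^N=f_0^{\otimes N}$.

Next let $\beta'\le\beta$ be finite. Start the two corresponding systems together and couple their common collisions. The extra collisions are described by (4) with $u_*=u$. Hence
$$W^2(G_t^{N,\beta},G_t^{N,\beta'})\le4t\,\Lambda(\beta-\beta')\,\mathbb E|\mathbf V_0|_N^2 .$$
Letting $N\to\infty$ in Theorem 1 for finite kernels gives $W^2(f_t^\beta,f_t^{\beta'})\le4t\Lambda(\beta-\beta')$.

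So for general $\beta$, both dynamics converge in $W$ along any finite kernels $\beta_n\uparrow\beta$. Comparing two sequences with their minimum shows that the limits do not depend on the sequence. These limits are the non-cutoff dynamics. For the kernels of [CF] they are the objects studied there, by [CF, Lemma 15 and the proof of Lemma 8].

All our conclusions pass to limits in $W$. Under (H) we use $\beta_n=\min(\beta,n)$, which satisfies (H) with constant $\max(C_\beta,3)$. After rescaling time, we may therefore assume the following.

> From now on $\beta$ is finite, $\Lambda(\beta)=1$ and $G_0^N=f_0^{\otimes N}$. Constants do not depend on $\beta$, except through $C_\beta$ in §§5–7.

### 2.4. Moments and covariance

For $q>2$,
$$\sup_t\big(M_q(f_t)+\mathbb E|V_t^1|^q\big)\le C_qM_q(f_0).\tag{6}$$
Indeed, apply (3) with $(d,d_*,\Delta)=(v,v_*,\Gamma)$, and then Young's inequality. This gives $\frac d{dt}M_q(f_t)\le-\kappa M_q(f_t)+C$ and
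$$\tfrac d{dt}\mathbb EM_q(\mu_t^N)\le-\kappa\,\mathbb EM_q(\mu_t^N)+C\,\mathbb E\big[M_2(\mu_t^N)^{q/2}\big].$$
The last expectation is constant in time and at most $M_q(f_0)$.

Since $\mathbb E\,\Gamma\otimes\Gamma=\frac12(|x|^2I-x\otimes x)$ with $x=v-v_*$, the covariance $\Sigma_t$ of $f_t$ solves $\Sigma_t'=(\int s^2c^2\,d\beta)(I-3\Sigma_t)$. Hence
$$\Sigma_t\ge\tfrac13(1-e^{-3/2})I\ge I/4\qquad\text{for }t\ge1.\tag{7}$$

## 3. A contracting cost

Let $\rho(x,y)$ be the Euclidean distance in $\mathbb R^6$ from $(x,y)$ to the cone $\{(ae,be):a,b\ge0,\ |e|=1\}$. It is $1$-Lipschitz, and
$$\rho(x,y)^2\le2R(x,y),\qquad\max\big(|x\times y|,\,-x\cdot y\big)\le(|x|^2+|y|^2)^{1/2}\rho(x,y).\tag{8}$$
For the first bound, rotate the shorter vector onto the direction of the longer. For the second, let $(x_0,y_0)$ be a nearest point of the cone, so that $|x_0|\le|x|$. Write $x\times y=(x-x_0)\times y+x_0\times(y-y_0)$, and expand $x\cdot y$ in the same way using $x_0\cdot y_0\ge0$.

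In this section $v,u,z$ are random vectors, a star denotes an independent copy of the whole tuple, and $\|\cdot\|$ is the $L^2$ norm. Call $z$ **$M$-nondegenerate** if $\mathbb E|z|^4\le M$ and $\operatorname{Cov}(z)\ge I/4$. The mismatch of the conserved quantities is
$$\mathfrak m=|\mathbb Ev-\mathbb Ez|^2+(\|v\|-\|z\|)^2 .$$
The next lemma is a truncated relative of Rousset's parallelogram inequality [Ro].

**Lemma 6.** *There are $K_0$ and $C$, depending only on $M$, with the following property. If $z$ is $M$-nondegenerate, $\mathbb E|v|^2\le2$ and $K\ge K_0$, then*
$$\mathbb E|v-z|^2\le C\Big[K\,\mathbb E\rho(v-v_*,z-z_*)^2+K^{-\delta}\,\mathbb E\Psi(v,z)+\mathfrak m\Big].$$

*Proof.* Call the bracket $\epsilon^2$. The left side is bounded in terms of $M$, so we may assume $\epsilon\le1$.

Let $\chi=\mathbf 1\{w(v,z)\le K\}$. Then $\mathbb P(\chi=0)\le C/K$ and $\mathbb E(1-\chi)|z|^2\le CK^{-1/2}$. So for $K\ge K_0$ we have $\mathbb P(\chi=1)\ge1/2$ and $\operatorname{Cov}(z\mid\chi=1)\ge I/8$. Also
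$$\|(1-\chi)(v-z)\|\le\epsilon.\tag{9}$$

Let $\widetilde{\mathbb E}$ denote expectation given $\chi=\chi_*=1$, and put $\tilde z=z-\widetilde{\mathbb E}z$. By orthogonal projection, write
$$v-z=a+\lambda\tilde z+r,\qquad a\in\mathbb R^3,\quad\lambda\in\mathbb R,\quad\widetilde{\mathbb E}r=0,\quad\widetilde{\mathbb E}(r\cdot\tilde z)=0 .$$
Put $x=v-v_*$ and $y=z-z_*$, so that $x=(1+\lambda)y+r-r_*$. On the conditioning event $|x|^2+|y|^2\le4K$. Thus (8) gives
$$\widetilde{\mathbb E}|x\times y|^2\le16\epsilon^2,\qquad\widetilde{\mathbb E}(x\cdot y)\ge-4\epsilon .$$

*The remainder $r$.* We have
$$x\times y=(r\times\tilde z+r_*\times\tilde z_*)-(r\times\tilde z_*+r_*\times\tilde z).$$
The two brackets are orthogonal in $L^2(\widetilde{\mathbb E})$, because $r$ and $\tilde z$ are centred. Moreover
$$\widetilde{\mathbb E}\big[(r\times\tilde z_*)\cdot(r_*\times\tilde z)\big]=|\widetilde{\mathbb E}\,r\otimes\tilde z|^2-(\widetilde{\mathbb E}\,r\cdot\tilde z)^2\ge0 .$$
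Hence $16\epsilon^2\ge2\widetilde{\mathbb E}|r\times\tilde z_*|^2\ge\frac12\widetilde{\mathbb E}|r|^2$.

*The translation $a$.* Since $a\,\mathbb P(\chi=1)=\mathbb E[\chi(v-z)]$, (9) and $\mathfrak m\le\epsilon^2$ give $|a|\le4\epsilon$.

*The dilation $\lambda$.* We have $\widetilde{\mathbb E}(x\cdot y)=2(1+\lambda)\widetilde{\mathbb E}|\tilde z|^2$. So $\lambda_1=\max(\lambda,-1)$ satisfies $|\lambda-\lambda_1|\le C\epsilon$. Put $\sigma^2=\|\chi\tilde z\|^2\in[3/16,\sqrt M]$. The bounds so far give
$$\|v-z-\lambda_1\chi\tilde z\|\le C\epsilon .$$
Since $|\,\|v\|-\|z\|\,|\le\epsilon\le1$, it follows that
$$|\lambda_1|(2+\lambda_1)\sigma^2=\big|\,\|z+\lambda_1\chi\tilde z\|^2-\|z\|^2\big|\le C\epsilon .$$
As $2+\lambda_1\ge1$, we get $|\lambda_1|\le C\epsilon$. Hence $\|v-z\|\le C\epsilon$. ∎

For a cost $L$ on $\mathbb R^3\times\mathbb R^3$, its drift under coupled collisions is the function
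$$\mathcal GL(v,u;v_*,u_*)=\int\big(\mathbb E_\phi L(v',u')-L(v,u)\big)\beta(d\theta).$$

**Proposition 7.** *There are $A,\kappa,C>0$, depending only on $M$ and $\delta$, such that $L(v,u)=A|v-u|^2+\Psi(v,u)$ has the following properties. Let $v,u,z\in L^{2+2\delta}$ have second moments at most $2$. Then*
$$\mathbb E\,\mathcal GL(v,u;v_*,z_*)\le C\,\mathbb EL(v,u)+C\,\mathbb E\Psi(u,z).\tag{10}$$
*If $z$ is also $M$-nondegenerate, then*
$$\mathbb E\,\mathcal GL(v,u;v_*,z_*)\le-\kappa\,\mathbb EL(v,u)+C\,\mathbb E\Psi(u,z)+C\mathfrak m.\tag{11}$$
*Finally, pointwise,*
$$|\mathcal GL(v,u;v_*,u_*)|\le C\big(w(v,u)+w(v_*,u_*)\big)^{1+\delta}.\tag{12}$$

*Proof.* Put
$$h=\mathbb E|v-u|^2,\quad k=\mathbb E\Psi(v,u),\quad g=\mathbb E\Psi(u,z),\quad\mathcal R=\mathbb ER(v-v_*,u-z_*).$$
Note that $h\le k$ and $\mathbb E|v-z|^2\le(\sqrt h+\sqrt g)^2$. Let $D_0$ and $D_1$ be the expected drifts of $|v-u|^2$ and of $\Psi$. By (4), Lemma 5, and (5) with $\eta$ small,
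$$D_0\le2\sqrt{kg}+g-\mathcal R/2,\qquad D_1\le-2\kappa_1k+C_1(h+g),$$
where $\kappa_1=(1-2^{-\delta})/4$. This gives (10) for any fixed $A$.

By (8) and the Lipschitz property of $\rho$, we have $\mathbb E\rho(v-v_*,z-z_*)^2\le4\mathcal R+2g$. Lemma 6 and (5) then give
$$h\le C\big[K(\mathcal R+g)+K^{-\delta}k+\mathfrak m\big],$$
with $C$ independent of $K$. Fix $K$ so large that $C_1h\le\kappa_1k+C_2(\mathcal R+g+\mathfrak m)$ for some $C_2$, and take $A=2C_2$. The terms in $\mathcal R$ cancel, and
$$AD_0+D_1\le-\kappa_1k+2A\sqrt{kg}+C(g+\mathfrak m).$$
Young's inequality and $\mathbb EL\le(A+1)k$ give (11).

For (12), apply Taylor's formula. We have $|\nabla^jL|\le Cw^{1+\delta-j/2}$ for $j=1,2$. The increment of $(v,u)$ has size at most $Cs\sqrt{w+w_*}$, and its mean has size at most $Cs^2\sqrt{w+w_*}$. ∎

## 4. Proof of Theorem 1

Choose $\delta\in(0,1]$ with $4(1+\delta)<p$. Let $M$ be the bound on $M_4(f_t)$ given by (6). Let $\mathcal T$ denote the optimal transport cost for $\Psi$.

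### 4.1. The auxiliary system

For each $t$ and $\mathbf u\in(\mathbb R^3)^N$, disintegrate an optimal plan between $\mu_{\mathbf u}$ and $f_t$. This gives probability measures $\pi_j=\pi_j(t,\mathbf u)$ with
$$\frac1N\sum_j\pi_j=f_t,\qquad\frac1N\sum_j\int\Psi(u^j,z)\,\pi_j(dz)=\mathcal T(\mu_{\mathbf u},f_t).$$
They can be chosen measurably in $(t,\mathbf u)$ [V2, Corollary 5.22].

Set $\mathbf U_0=\mathbf V_0$. Suppose $(V^i,V^j)$ collides at time $t$, with angle $\theta$ and circle variable $\Gamma$. Then $U^i$ collides, with the same angle, with a fictitious partner
$$Z\sim(1-\tfrac1N)\pi_j+\tfrac1N\pi_i .$$
The kernels are evaluated at $(t,\mathbf U_{t-})$, and $Z$ is drawn independently of $(\theta,\Gamma)$ given the past. The circle variable of $(U^i,Z)$ is drawn from its conditional law given $\Gamma$ in the coupling of §2.2. Update $U^j$ by the symmetric rule, with $-\Gamma$ in place of $\Gamma$. This defines a Markov jump process $(\mathbf V,\mathbf U)$ with bounded rates.

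Averaged over $j\ne i$, the law of the partner of $U^i$ is exactly $f_t$. So the joint generator acts as $\mathcal L_t$ on functions of $U^i$ alone.

Let $P_{r,t}$ be the transition operators of the jump process with generator $\mathcal L_t$. They carry $f_r$ to $f_t$. For bounded $\varphi$, the processes
$$m_r^i=P_{r,t}\varphi(U_r^i),\qquad0\le r\le t,$$
are martingales in the filtration of the whole system. In particular $U_t^i$ has law $f_t$.

**Lemma 8.** *For every $\varphi\in L^2(f_t)$,*
$$\operatorname{Var}\Big(\int\varphi\,d\mu_{\mathbf U_t}\Big)\le\frac2N\operatorname{Var}_{f_t}(\varphi).$$

*Proof.* By truncation we may assume $\varphi$ is bounded. The martingales $m^i$ have finite variation and independent initial values. At most two of them jump at any time. Therefore
$$\begin{aligned}\operatorname{Var}\sum_im_t^i&=\sum_i\operatorname{Var}m_0^i+\mathbb E\sum_{r\le t}\Big(\sum_i(m_r^i-m_{r-}^i)\Big)^2\\&\le2\sum_i\Big(\operatorname{Var}m_0^i+\mathbb E\sum_{r\le t}(m_r^i-m_{r-}^i)^2\Big)=2N\operatorname{Var}_{f_t}(\varphi).\qquad∎\end{aligned}$$

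**Lemma 9.** $\ \sup_t\mathbb E\,\mathcal T(\mu_{\mathbf U_t},f_t)\le CN^{-1/2}$.

*Proof.* Let $B_0=(-1,1]^3$ and $B_n=2^nB_0\setminus2^{n-1}B_0$. Let $\mathcal P_l$ be the partition of $B_0$ into $8^l$ dyadic cubes. By [FG1, Lemmas 5 and 6], all probability measures on $\mathbb R^3$ satisfy
$$W^2(\mu,\nu)\le C\sum_{n,l\ge0}4^{n-l}\sum_{Q\in\mathcal P_l}|(\mu-\nu)(2^nQ\cap B_n)|.$$

The bijection $T(v)=\langle v\rangle^\delta v$ satisfies
$$(Tu-Tz)\cdot(u-z)\ge\tfrac12(\langle u\rangle^\delta+\langle z\rangle^\delta)|u-z|^2.$$
Hence $\Psi(u,z)\le4|Tu-Tz|^2$. It thus suffices to bound $\mathbb EW^2(\mu,\nu)$, where $\mu$ and $\nu$ are the images of $\mu_{\mathbf U_t}$ and $f_t$ under $T$.

Lemma 8 gives $\mathbb E|(\mu-\nu)(S)|\le(2\nu(S)/N)^{1/2}$ for every Borel set $S$. By (6), $\nu(B_n)\le C2^{-np'}$ with $p'=p/(1+\delta)>4$. Cauchy–Schwarz in $Q$ now gives
$$\mathbb EW^2(\mu,\nu)\le CN^{-1/2}\sum_{n,l\ge0}2^{(2-p'/2)n}\,2^{-l/2}\le CN^{-1/2}.\qquad∎$$

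### 4.2. Conclusion

Let $\ell(t)=\mathbb E\,N^{-1}\sum_iL(V_t^i,U_t^i)$, so that $\ell(0)=0$. For almost every $t$,
$$\ell'(t)=\mathbb E\,\frac1{N(N-1)}\sum_{i\ne j}\int\mathcal GL(V^i,U^i;V^j,z)\,\big[(1-\tfrac1N)\pi_j+\tfrac1N\pi_i\big](dz).$$
By (6) and (12), adding the diagonal terms and dropping the terms with $\pi_i$ changes this by $O(1/N)$. So
$$\ell'(t)\le\mathbb E\mathcal S+\frac CN,\qquad\mathcal S=\frac1{N^2}\sum_{i,j}\int\mathcal GL(V^i,U^i;V^j,z)\,\pi_j(dz).\tag{13}$$

Given the configuration, $\mathcal S$ is the expected drift in Proposition 7 for a triple $(v,u,z)$ with law $N^{-1}\sum_j\delta_{(V^j,U^j)}\otimes\pi_j$. Here $z$ has law $f_t$, so it is $M$-nondegenerate for $t\ge1$ by (7). The mean of $\Psi(u,z)$ is $\mathcal T(\mu_{\mathbf U_t},f_t)$. Conservation of momentum and energy gives
$$\mathbb E\mathfrak m\le\mathbb E\Big|\frac1N\sum_iV_0^i\Big|^2+\mathbb E\big(|\mathbf V_0|_N^2-1\big)^2\le\frac CN .$$

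The proposition applies unless $|\mathbf V_t|_N^2>2$ or $|\mathbf U_t|_N^2>2$. This event has probability at most $C/N$, by conservation of energy, Lemma 8 and Chebyshev's inequality. Both $\mathcal S$ and $N^{-1}\sum_iL(V^i,U^i)$ are bounded in $L^2$, since $4(1+\delta)<p$. So the exceptional event contributes at most $CN^{-1/2}$ to their expectations. With Lemma 9 we obtain
$$\ell'\le C\ell+CN^{-1/2}\ \text{ on }[0,1],\qquad\ell'\le-\kappa\ell+CN^{-1/2}\ \text{ on }[1,\infty).$$
Hence $\sup_t\ell(t)\le CN^{-1/2}$. Finally,
$$\mathbb EW^2(\mu_t^N,f_t)\le2\ell(t)+2\,\mathbb E\mathcal T(\mu_{\mathbf U_t},f_t)\le CN^{-1/2}.$$
This proves Theorem 1. ∎

The same argument gives the relaxation estimate needed for Theorem 2. Let $\gamma$ be the centred Gaussian law with covariance $I/3$.

**Proposition 10.** *If $M_8(f_0)<\infty$, then*
$$W^2(G_t^N,\gamma^{\otimes N})\le Ce^{-\kappa t}+C/N,\qquad W^2(f_t,\gamma)\le Ce^{-\kappa t}.$$

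*Proof.* Take $\delta=1$ and $M=2$. Now let $\mathbf U$ be a second Kac system, started independently from the invariant law $\gamma^{\otimes N}$ and run with coupled collisions. Then (13) holds with $\pi_j=\delta_{U^j}$.

Apply (11) with $z=u$. Again $\mathbb E\mathfrak m\le C/N$. The hypotheses fail with probability at most $CN^{-2}$, by the fourth-moment bound for sums of independent variables, applied to $\mathbf V_0$ and to $\mathbf U_t$. The exceptional event therefore contributes at most $C/N$. So $\ell'\le-\kappa\ell+C/N$ with $\ell(0)\le C$, which gives the first bound.

For the second, write $W(f_t,\gamma)\le W(f_t,\mu_t^N)+|\mathbf V_t-\mathbf U_t|_N+W(\mu_{\mathbf U_t},\gamma)$ and let $N\to\infty$ using Theorem 1. ∎

## 5. Regular solutions

From now on (H) holds and $f_0$ is regular.

Define $S_\theta F(v,v_*)=\mathbb EF(v',v_*')$. At fixed $v+v_*$, this operator averages over a circle on the sphere through $v-v_*$, so its kernel is symmetric with respect to Lebesgue measure. Thus if $(v,v_*)$ has density $f\otimes f$, then $(v',v_*')$ has density $S_\theta(f\otimes f)$. Let $Q_\theta f$ be its first marginal. The Boltzmann equation becomes the ordinary differential equation in $L^1$
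$$\partial_tf_t=\int(Q_\theta f_t-f_t)\,\beta(\theta)\,d\theta .$$

The functional $I_q(F)=q^q\|\nabla F^{1/q}\|_q^q$ is convex, homogeneous of degree one, and lower semicontinuous in $L^1$. By Morrey's inequality, if $F\ge0$ on $\mathbb R^n$, $q>n$ and $\int F+I_q(F)\le C_0$, then
$$F\le C,\qquad|F(x)^{1/q}-F(y)^{1/q}|\le C|x-y|^{1-n/q}.\tag{14}$$
Also, (6) and Hölder's inequality give
$$\sup_t\int\langle v\rangle^kf_t^\eta\,dv\le C_{k,\eta}\qquad(k\ge0,\ 0<\eta\le1).\tag{15}$$

**Lemma 11.** *For each $q\ge2$, the quantities $I_q(f_t)$ and $I_q(S_\theta(f_t\otimes f_t))$ are bounded uniformly in $t$ and $\theta$.*

*Proof.* We first derive a gradient formula due to Villani [V1]. Put $x=v-v_*$, $x'=v'-v_*'$, $e=x/|x|$ and $e'=x'/|x|$. The operator $S_\theta$ commutes with dilations and rotations of $x$. So for smooth compactly supported $F$,
$$\nabla_xS_\theta F=\mathbb E[P\,\nabla_xF(x')],\qquad P=\cos\theta\,I+e\otimes e'-e'\otimes e .$$
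To check this, test against $e$ using dilations, and against $h\perp e$ using the rotations generated by $h\otimes e-e\otimes h$. Since $S_\theta$ also commutes with translations of $v+v_*$,
$$\nabla_vS_\theta F=\mathbb E\Big[\tfrac{I+P}2\,\nabla_vF(v',v_*')+\tfrac{I-P}2\,\nabla_{v_*}F(v',v_*')\Big].$$
This extends to $F\in W^{1,1}$ by density.

Take $F=f\otimes f$, and exchange the two pairs using the symmetry of the kernel. For $(v,v_*)\sim f\otimes f$ we obtain
$$(\nabla_v\log S_\theta F)(v',v_*')=\mathbb E[d'\mid v',v_*'],\qquad(\nabla\log Q_\theta f)(v')=\mathbb E[d'\mid v'].$$
Here $d'=c^2d+s^2d_*+sc\Delta$, with
$$d=\nabla\log f(v),\qquad d_*=\nabla\log f(v_*),\qquad\Delta=\frac{\Gamma\otimes x-x\otimes\Gamma}{|x|^2}\,(d-d_*).$$
The matrix is antisymmetric, odd in $\Gamma$, and has norm $1$. So Lemma 4 applies. By Jensen's and Young's inequalities, $I_q(S_\theta F)\le CI_q(f)$, and
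$$I_2(Q_\theta f)\le I_2(f),\qquad I_q(Q_\theta f)\le I_q(f)+s^2\big(-\kappa I_q(f)+CI_2(f)^{q/2}\big)\quad(q>2).$$

For small $\tau$, the Euler step $f\mapsto f+\tau\int(Q_\theta f-f)\beta$ is a convex combination of $f$ and the $Q_\theta f$. It therefore does not increase $I_2$, and it takes $I_q$ to at most $(1-\kappa\tau)I_q+C\tau I_2^{q/2}$. So $I_q$ stays uniformly bounded along the Euler scheme. The scheme converges to $f_t$ in $L^1$, and lower semicontinuity concludes the proof. ∎

Define
$$\bar F_t=\int_0^{\pi/2}H(\theta)\,S_\theta(f_t\otimes f_t)\,d\theta,\qquad\bar f_t=\int_0^{\pi/2}H(\theta)\,Q_\theta f_t\,d\theta .$$
Both marginals of $\bar F_t$ equal $\bar f_t$. The next lemma takes the place of a pointwise lower bound on $f_t$.

**Lemma 12.** *For $\eta\in(0,1)$ put $\lambda_\eta(t)=\int\bar f_t\,f_t^{\eta-1}\,dv$, with the convention $0\cdot\infty=0$. Then $\int_0^T\lambda_\eta(t)\,dt\le C_\eta(1+T)$.*

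*Proof.* Write $f=f_t$. For $\alpha>0$ let $\Phi(y)=(y+\alpha)^\eta-\alpha^\eta$. This function is concave and increasing, and $y\Phi'(y)\le\Phi(y)\le y^\eta$.

Let $T_\theta$ be the positive, mass-preserving linear operator that sends the density of $v$ to that of $v'$, when $v_*\sim f$. For fixed $v_*$, the random map $v-v_*\mapsto v'-v_*$ is isotropic and multiplies lengths by $c$. Hence $T_\theta1=c^{-3}$, as in the cancellation lemma of [ADVW]. Jensen's inequality for $c^3T_\theta$ gives
$$\int\Phi(Q_\theta f)\ge\int\Phi(c^3T_\theta f)\ge c^3\int\Phi(f).$$
By concavity it follows that
$$A(\theta):=\int\Phi'(f)(Q_\theta f-f)+(1-c^3)\int\Phi(f)\ \ge0 .$$
Now use (15), (H) and $1-c^3\le\frac32s^2$:
$$\int\Phi'(f_t)\bar f_t-C\le\int AH\,d\theta\le C_\beta\int A\beta\,d\theta\le C_\beta\frac d{dt}\int\Phi(f_t)+C .$$
Integrate in time, use (15) again, and let $\alpha\downarrow0$ by monotone convergence. ∎

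We next write the effect of collisions on $f_t\otimes f_t$ as transport by a vector field.

**Lemma 13.** *For almost every $t$ there is $J_t:\mathbb R^6\to\mathbb R^3$ such that, for all bounded Lipschitz $\Phi$,*
$$\iint(S_\theta\Phi-\Phi)\,\beta(\theta)\,d\theta\,df_t^{\otimes2}=\int\big[J_t(v,v_*)\cdot\nabla_v\Phi+J_t(v_*,v)\cdot\nabla_{v_*}\Phi\big]\,df_t^{\otimes2}.\tag{16}$$
*For every $a\in(1,2)$,*
$$\int_0^T\|J_t\|_{L^a(f_t^{\otimes2})}\,dt\le C_a(1+T).$$

*Proof.* For fixed $(v,v_*,\Gamma)$, the curve $\theta\mapsto v'$ starts at $v$ and has speed $|v'-v_*'|/2$. With $(v,v_*)\sim f_t^{\otimes2}$, define a vector measure $j_t$ by
$$\int\psi\,dj_t=\int_0^{\pi/2}H(\theta)\,\mathbb E[\psi(v',v_*')\,\partial_\theta v']\,d\theta .$$
Then $|j_t|\le\frac12|v-v_*|\bar F_t$. By Lemma 12, for almost every $t$ we have $\bar f_t=0$ a.e. on $\{f_t=0\}$. For such $t$ we can write $j_t=J_t\,f_t^{\otimes2}$.

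Integrating the derivative of $\Phi(v',v_*')$ in $\theta$ and using Fubini's theorem gives (16) for $\Phi\in C_b^1$. Mollification extends it to bounded Lipschitz $\Phi$.

We now drop the index $t$. By Lemma 11 and convexity, (14) applies to $\bar F$ for every $q>6$. If $\bar F(v,v_*)=m$, then $\bar F(v,\cdot)\ge2^{-q}m$ on a ball of radius $\kappa m^{1/(q-6)}$. Hence $\bar f(v)\ge\kappa m^{(q-3)/(q-6)}$, and likewise for $\bar f(v_*)$. Therefore
$$\bar F(v,v_*)^a\le C\big(\bar f(v)\bar f(v_*)\big)^b,\qquad b=\frac a2\cdot\frac{q-6}{q-3}.$$

Since $a<2$, we can choose $q$ so that $b>a-1$. Then choose $\eta\in(0,1)$ so that $\eta':=b(1-\eta)-(a-1)>0$. Note that $\eta'<1-b$, because $2b<a$. Using $|v-v_*|\le\langle v\rangle\langle v_*\rangle$, Hölder's inequality and (15),
$$\|J\|_a^a\le C\Big(\int_{\{f>0\}}(\bar ff^{\eta-1})^b\,\langle v\rangle^af^{\eta'}\,dv\Big)^2\le C\lambda_\eta^{2b}.$$
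Thus $\|J\|_a\le C(1+\lambda_\eta)$, and Lemma 12 applies. ∎

## 6. Proof of Theorem 2

As in the relative entropy method [JW], we treat $F_t=f_t^{\otimes N}$ as an approximate solution of the $N$-particle equation. We differentiate the transport cost by duality, as in [ACJ].

**The drift.** Let $\mathcal A$ be Kac's generator. Put $\bar J_t(v)=\int J_t(v,v_*)f_t(dv_*)$ and
$$B_i(\mathbf x)=\frac1{N-1}\sum_{j\ne i}\big(\bar J_t(x^i)-J_t(x^i,x^j)\big).$$
Apply (16) to each pair of variables to compute $\int\mathcal A\varphi\,dF_t$. Apply it to functions of one variable to compute $\partial_tF_t$. For bounded Lipschitz $\varphi$ this gives
$$\frac d{dt}\int\varphi\,dF_t=\int\Big(\mathcal A\varphi+\sum_iB_i\cdot\nabla_i\varphi\Big)dF_t.\tag{17}$$

Fix $a\in(4/3,2)$, with conjugate exponent $a'\in(2,4)$. Under $F_t$ and given $x^i$, the summands of $B_i$ are independent and centred. The von Bahr–Esseen inequality [BE] states that $\mathbb E|\sum\xi_j|^a\le2\sum\mathbb E|\xi_j|^a$ for independent centred real variables. Applying it to each coordinate gives
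$$\|B_i\|_{L^a(F_t)}\le CN^{-1/a'}\|J_t\|_a.\tag{18}$$

**The transport cost.** Let $y(t)$ be the optimal transport cost between $F_t$ and $G_t^N$ for the bounded Lipschitz cost
$$\omega(\mathbf x,\mathbf y)=\min(|\mathbf x-\mathbf y|_N^2,\,N).$$
Both curves of measures are $C^1$ in total variation. So $y$ is locally Lipschitz, and $y(0)=0$.

Fix $t>0$ at which $y$ is differentiable and (17) holds. Let $(\mathbf X,\mathbf Y)$ be an optimal coupling. By Kantorovich duality [V2, Theorem 5.10], there are bounded Lipschitz $\varphi,\psi$ with $\varphi(\mathbf x)+\psi(\mathbf y)\le\omega(\mathbf x,\mathbf y)$ everywhere, and with equality almost surely at $(\mathbf X,\mathbf Y)$.

We have $y(r)\ge\int\varphi\,dF_r+\int\psi\,dG_r^N$ for all $r$, with equality at $r=t$. So the two sides have the same derivative at $t$:
$$y'(t)=\mathbb E\big[\mathcal A\varphi(\mathbf X)+\mathcal A\psi(\mathbf Y)\big]+\sum_i\mathbb E\big[B_i(\mathbf X)\cdot\nabla_i\varphi(\mathbf X)\big].$$
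The first expectation is nonpositive. Indeed, after any coupled collision, (2) gives
$$\varphi(\mathbf X')+\psi(\mathbf Y')\le\omega(\mathbf X',\mathbf Y')\le\omega(\mathbf X,\mathbf Y)=\varphi(\mathbf X)+\psi(\mathbf Y).$$
Since $F_t$ has a density, $\varphi$ is almost surely differentiable at $\mathbf X$. The inequality $\varphi(\mathbf x)-\varphi(\mathbf X)\le\omega(\mathbf x,\mathbf Y)-\omega(\mathbf X,\mathbf Y)$ then gives $|\nabla_i\varphi(\mathbf X)|\le\frac2N|X^i-Y^i|$.

Let $D=X^i-Y^i$ for an independent uniform index $i$. By Hölder's inequality and (18),
$$y'(t)\le CN^{-1/a'}\|J_t\|_a\,\|D\|_{a'} .$$
By (6), $\|D\|_4\le C$. Hence
$$W^2(F_t,G_t^N)\le\|D\|_2^2\le y(t)+N^{-1}\mathbb E|\mathbf X-\mathbf Y|_N^4\le y(t)+C/N=:\tilde y(t).$$
Put $\vartheta=4/a'-1\in(0,1)$. Interpolation between $L^2$ and $L^4$ gives $\|D\|_{a'}\le C\tilde y^{\vartheta/2}$. Thus
$$\tilde y'\le CN^{-(1+\vartheta)/4}\,\|J_t\|_a\;\tilde y^{\vartheta/2},\qquad\tilde y(0)=C/N .$$
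Integrate this using Lemma 13:
$$W^2(F_t,G_t^N)\le\frac CN+C(1+t)^2N^{-\frac{1+\vartheta}{4-2\vartheta}}.$$
As $a\uparrow2$ we have $\vartheta\uparrow1$, and the exponent $(1+\vartheta)/(4-2\vartheta)$ tends to $1$. This proves the theorem for $t\le\kappa^{-1}\log N$, with $\kappa$ as in Proposition 10. For larger $t$, that proposition gives
$$W^2(F_t,G_t^N)\le2W^2(f_t,\gamma)+2W^2(\gamma^{\otimes N},G_t^N)\le C/N.\qquad∎$$

## 7. Proof of Theorem 3

By Lemma 11 and (14), $f_t\le C$ uniformly in $t$. So for small $\kappa$, any $N$ balls of radius $\kappa N^{-1/3}$ have total $f_t$-mass at most $1/2$. Consequently, after decreasing $\kappa$,
$$W^2(\mu_{\mathbf x},f_t)\ge\kappa N^{-2/3}\qquad\text{for every }\mathbf x\text{ and }t.$$
By Theorem 2,
$$\Big|\big(\mathbb EW^2(\mu_t^N,f_t)\big)^{1/2}-\mathcal E_N(f_t)^{1/2}\Big|\le W(G_t^N,f_t^{\otimes N})\le C_\varepsilon N^{-1/2+\varepsilon}.$$
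These two bounds give the ratio estimate and the lower bound. It remains to show that $\mathcal E_N(f_t)\le CN^{-2/3}$ for $t\ge t_0$.

### 7.1. Collisions create a Poincaré-type inequality

**Lemma 14.** *For $t\ge t_0>0$ and bounded Lipschitz $\varphi$,*
$$\operatorname{Var}_{f_t}(\varphi)\le C_{t_0}\|\nabla\varphi\|_{L^3(f_t)}^2 .$$
*One may take $t_0=0$ if $f_0$ satisfies a Poincaré inequality.*

*Proof.* By mollification we may assume $\varphi\in C_b^1$. Put $\psi_r=P_{r,t}\varphi$ and $g_r=P_{r,t}|\nabla\varphi|^2$.

Run two copies of the process with generator $\mathcal L_r$, using the same partners and coupled collisions. By (2) with $d_*=0$, their distance never increases. So $\psi_r$ is Lipschitz, and its pointwise Lipschitz constant is at most $P_{r,t}|\nabla\varphi|\le g_r^{1/2}$.

Let $(v,v_*)\sim f_r^{\otimes2}$, and write $v_\theta'$ for the outcome of a collision with angle $\theta$. Put
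$$D_r=\int_0^{\pi/2}\mathbb E\big[|v-v_*|^2g_r(v_\theta')\big]\,d\theta .$$
Cauchy–Schwarz along the arc gives $\mathbb E|\psi_r(v_\theta')-\psi_r(v)|^2\le\theta D_r/4$. Hence $\mathcal V(r)=\operatorname{Var}_{f_r}(\psi_r)$ satisfies
$$\mathcal V'(r)=\int\mathbb E|\psi_r(v_\theta')-\psi_r(v)|^2\beta(\theta)\,d\theta\le CD_r .$$
The conditional law of $v'_{\pi/2}$ is symmetric in $v$ and $v_*$. Therefore
$$\mathcal V(r)=\tfrac12\mathbb E|\psi_r(v)-\psi_r(v_*)|^2\le2\,\mathbb E|\psi_r(v)-\psi_r(v_{\pi/2}')|^2\le D_r .$$
Let $\tau=\min(t_0,1)$. Averaging the inequality $\mathcal V(t)\le\mathcal V(r)+C\int_r^tD$ over $r\in[t-\tau,t]$ gives
$$\operatorname{Var}_{f_t}(\varphi)\le(C+\tau^{-1})\int_{t-\tau}^tD_r\,dr .$$

Let $X$ be the process with generator $\mathcal L_r$ and marginals $f_r$. Let $Z$ be the sum of $|X_{r-}-v_*|^2/\beta(\theta)$ over its collisions $(r,\theta,v_*)$ with $t-\tau<r\le t$. The Markov property and the compensation formula give
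$$\int_{t-\tau}^tD_r\,dr=\mathbb E\big[Z\,|\nabla\varphi(X_t)|^2\big]\le\|Z\|_3\,\|\nabla\varphi\|_{L^3(f_t)}^2 .$$
Since $1/\beta\le C_\beta$, the partial sums $Z_r$ satisfy
$$\tfrac d{dr}\mathbb EZ_r^3\le C\,\mathbb E\big[Z_r^2|X_r-v_*|^2+|X_r-v_*|^6\big]\le C(1+\mathbb EZ_r^3),$$
where $v_*\sim f_r$ is independent of $X$. So $\|Z\|_3\le C$, and the first claim follows.

If $f_0$ satisfies a Poincaré inequality and $t\le1$, use instead $\mathcal V(t)\le\mathcal V(0)+C\int_0^tD_r\,dr$. Here $\mathcal V(0)\le C\int g_0\,df_0=C\int|\nabla\varphi|^2\,df_t$. ∎

### 7.2. Two transport estimates

The first estimate is due to Peyre [Pe] for $a=2$ and to Ledoux [Le] in general. Let $1<a\le2$, let $W_a$ be the Wasserstein distance of order $a$, and let $f,\nu$ be probability densities with finite second moments. Then
$$\int\varphi\,d(\nu-f)\le m\|\nabla\varphi\|_{L^{a'}(f)}\ \text{ for all bounded Lipschitz }\varphi\quad\Longrightarrow\quad W_a(\nu,f)\le am.\tag{19}$$
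To see this, let $\varphi_r(x)=\inf_y\{\varphi(y)+|x-y|^a/(ar^{a-1})\}$, so that $\partial_r\varphi_r=-|\nabla\varphi_r|^{a'}/a'$ almost everywhere. Put $\nu_r=\nu+(1-r)^a(f-\nu)$ and $n_r=\|\nabla\varphi_r\|_{L^{a'}(f)}$. By Young's inequality,
$$\frac d{dr}\int\varphi_r\,d\nu_r\le am(1-r)^{a-1}n_r-\frac{(1-r)^an_r^{a'}}{a'}\le\frac{(am)^a}a .$$
Integrating over $[0,1]$ and using Kantorovich duality gives (19).

The second estimate is the classical matching bound: for a probability density $g\ge1/2$ on $[0,1]^3$,
$$\mathcal E_n(g)\le Cn^{-2/3}.\tag{20}$$
We recall the heat-smoothing proof of [AST]. Run the Neumann heat flow for a time $\tau$ on both $g$ and the empirical measure $\mu$. Each moves by at most $\sqrt{6\tau}$ in $W$, and the smoothed $g$ is still at least $1/2$. Apply (19) with $a=2$ and expand in the uniformly bounded cosine basis $(e_j)$. This gives
$$\mathcal E_n(g)\le C\tau+C\sum_{j\in\mathbb N^3\setminus\{0\}}\frac{e^{-2\pi^2\tau|j|^2}}{|j|^2}\,\mathbb E\Big(\int e_j\,d(\mu-g)\Big)^2\le C\tau+\frac C{n\sqrt\tau}.$$
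Take $\tau=n^{-2/3}$.

### 7.3. The upper bound

Let $f=f_t$ with $t\ge t_0$, and let $\mu$ be the empirical measure of $N$ independent samples from $f$.

Put $k=\lceil N^{1/60}\rceil$ and cut $[-k,k)^3$ into $8k^6$ cubes of side $1/k$. Call a cube $Q$ *good* if $0<\sup_Qf\le2\inf_Qf$. By (14), on every other cube $f\le C_qk^{3-q}$ for all $q>3$. Let $Q_0$ be the complement in $\mathbb R^3$ of the union of the good cubes. Taking $q$ large and using (6),
$$\int_{Q_0}|v|^2f+\int_{|v|>k}|v|^2f\le C/N.\tag{21}$$
Define $\nu=\sum_Q\mu(Q)\,f(\cdot\mid Q)$. The sum runs over the good cubes, and over $Q_0$ if $f(Q_0)>0$. Note that $\mathbb E\nu=f$.

*Transport within cells.* Condition on the counts $N\mu(Q)$. Use (20), rescaled, on each good cube, and (21) on $Q_0$. By Jensen's inequality,
$$\mathbb EW^2(\mu,\nu)\le CN^{-2/3}\sum_{Q\text{ good}}k^{-2}f(Q)^{1/3}+\frac CN .$$
On a good cube $k^{-2}f(Q)^{1/3}\le2\int_Qf^{1/3}$. So (15) gives $\mathbb EW^2(\mu,\nu)\le CN^{-2/3}$.

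*Transport between cells.* We have
$$\mathbb E\Big\|\frac{d\nu}{df}-1\Big\|_{L^2(f)}^2=\sum_Q\frac{\operatorname{Var}\mu(Q)}{f(Q)}\le\frac{Ck^6}N .$$
By Cauchy–Schwarz and Lemma 14, the hypothesis of (19) holds with $a=3/2$ and $m=C\|d\nu/df-1\|_{L^2(f)}$. Hence
$$\mathbb EW_{3/2}^{3/2}(\nu,f)\le C(k^6/N)^{3/4}.$$
Finally,
$$|x-y|^2\le(2k)^{1/2}|x-y|^{3/2}+4|x|^2\mathbf 1_{|x|>k}+4|y|^2\mathbf 1_{|y|>k}.$$
Together with (21), this gives
$$\mathbb EW^2(\nu,f)\le Ck^5N^{-3/4}+C/N\le CN^{-2/3}.$$
The triangle inequality now yields $\mathcal E_N(f_t)\le CN^{-2/3}$, which completes the proof of Theorem 3. ∎
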